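\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\tr{\,{\rm tr}\,}
\def\one{{\mathbf 1}}
\def\F{{\cal F}}
\def\eps{\varepsilon}

\title{\Large\bf Localized supersymmetry breaking and radion force at macroscopic distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the radion mass in Minkowski vacua with $n\ge2$ large dimensions whose sources are localized on branes. The brane dynamics is only required to be local, covariant and stable, and no modulus is frozen. If $\eps$ is the strength of the brane fields at distances comparable to the size $R$ of a flat bulk, the radion mass is at most of order $\eps/R$, and its coupling to all brane matter is $n/(n+2)+O(\eps)$. The usual estimate $M_s^2/M_P$ corresponds to $\sqrt\eps/R$. It is therefore not reached for $n\ge3$, a conclusion that extends to curved Ricci-flat bulks. In toroidal orientifolds with a fundamental scale of 10 TeV, the range moves from microns to macroscopic distances. We also derive an exact mass sum rule for arbitrary warping. For two unwarped dimensions of spherical topology it gives the sharp bound $m^2\,{\rm Area}\le4\pi$.
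\end{abstract}

\section{Introduction}

In string models with large dimensions \cite{led}, supersymmetry may be broken at the string scale $M_s$ on a set of branes while the bulk stays supersymmetric \cite{bsb}. Antoniadis, Benakli, Laugier and Maillard \cite{ablm} studied how this breaking reaches the bulk. They found that for $n\ge2$ large dimensions the radion has a mass of order $M_s^2/M_P$, and that it mediates a force of strength $n/(n+2)$ relative to gravity. For a TeV string scale the range is below a millimeter. This has become a standard target of short-distance experiments \cite{ahn}, and a similar estimate holds for TeV-size dimensions \cite{cp}.

The derivation of ref.~\cite{ablm} is perturbative. It freezes the dilaton, neglects the back-reaction of the branes and sets the cosmological constant aside. The last point matters, because the mass found there comes from the Weyl factor in front of the brane potential and is tied to the vacuum energy. In this work, we ask how heavy the radion can be when four-dimensional spacetime is flat and these approximations are dropped.

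We find that it is parametrically lighter for $n\ge3$. Let $T\sim M_s^4$ be the typical tension of the sources and $R$ the size of a flat bulk. Then
\begin{equation}
m\ \lesssim\ \frac{TR}{M_P^2}=\sqrt\eps\;\frac{\sqrt T}{M_P}\,,\qquad
\eps=\frac{TR^2}{M_P^2}\sim (M_sR)^{2-n}\,.
\label{intro}
\end{equation}
The strength $n/(n+2)$ survives up to $O(\eps)$. Both statements hold whatever happens near the branes, where there may be strong coupling, orientifold planes or warped throats. The idea is to construct a solution of the linearized constraints which expands the bulk and leaves a neighborhood of every brane rigid. For a curved Ricci-flat bulk the same method gives (\ref{intro}) with $\eps^{1/n}$ in place of $\sqrt\eps$.

As a consequence, for $n\ge3$ and a flat bulk without flux, the radion force is not a signal awaiting micron experiments. It lies at distances that have already been tested, and it pushes the fundamental scale to about $10^5$--$10^7$ GeV.

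The closest earlier work is by Arkani-Hamed, Dimopoulos and March-Russell \cite{admr}. For a homogeneous bulk with an assumed potential $V(R)$, they showed that in flat spacetime constant tensions drop out and $m^2\sim R^2V''/M_P^2$. Inserting a Coulomb term $R^{2-n}$, like the one in Section 5.1 of ref.~\cite{ablm}, suggests the scaling (\ref{intro}). What we add is a derivation that assumes no potential, includes back-reaction and mixing with all other scalars, and also controls the coupling. The best bound we know of that is comparably independent of the stabilization mechanism is $m^2\le\frac43m_1^2$, with $m_1$ the first Kaluza--Klein (KK) graviton mass. It was proposed by Mirbabayi and Villadoro \cite{mv} and proved by Bertucci, Bonifacio and Hinterbichler \cite{bbh}; see also ref.~\cite{dmqs} for five-dimensional models. It holds more widely than ours, but with $m_1\sim1/R$ it is weaker by a factor $1/\eps$ in the mass and does not fix the force on matter.

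A separate question is what remains true when the bulk fields are strong. We obtain an exact sum rule for the scalar masses in which the scalar potential does not appear. For two unwarped dimensions of spherical topology, it improves the bound that follows from ref.~\cite{bbh} by a factor $8/3$ in $m^2$, and the result is sharp.

The plan is as follows. Section 2 turns any solution of the constraints into bounds on the mass and on the force. Section 3 defines the class of vacua, states the main result and applies it to type I models. Section 4 contains its proof. Section 5 derives the sum rule and shows that the power of $\eps$ cannot be raised in general. Section 6 is a summary.

\section{Scalar masses and couplings to brane matter}

We reduce on any dimensions of string size and write the vacuum as
\begin{equation}
ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+g_{ij}(y)\,dy^idy^j\,,
\end{equation}
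where $y$ runs over a compact $n$-dimensional space $Y$. The bulk Einstein term has coefficient $M^{n+2}/2$, and $M_P$ is the reduced Planck mass. At non-zero four-momentum, the spin-zero parts of $\delta g_{\mu i}$ and of the traceless $\delta g_{\mu\nu}$ can be gauged away. A scalar fluctuation is then $v=(a,h,\delta\Phi)$, with $a=\delta A$ and $h_{ij}=\delta g_{ij}$, where $\Phi$ stands for all other fields, brane positions included. Its action is
\begin{equation}
S_2=-\frac12\int d^4x\,\big[K(\partial_\mu v,\partial^\mu v)+U(v,v)\big]\,.
\label{S2}
\end{equation}
Here $U$ is the Hessian of the static energy $E$ per unit three-volume.

Wherever the theory is Einstein gravity with scalars and form fields having positive kinetic terms, one has \cite{dt}
\begin{align}
E&=M^{n+2}\int\!\sqrt g\,e^{4A}\Big[\sum_{q=0}^n\rho_q-\tfrac12{\cal R}-6|\nabla A|^2\Big]\,,\label{E}\\
K(v,v)&=M^{n+2}\int\!\sqrt g\,e^{2A}\Big[-6w^2+\tfrac14|h|^2+\tfrac18(\tr h)^2\Big]+K_\Phi(\delta\Phi,\delta\Phi)\,,\label{K}
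\end{align}
with $w=a+\frac14\tr h$, $K_\Phi\ge0$ and ${\cal R}$ the scalar curvature of $g$. The quantity $M^{n+2}\rho_q$ is the energy density of the internal $q$-form field strengths. The scalar potential is $q=0$, the scalar gradients are $q=1$, and spacetime-filling fluxes are dualized to internal ones.

The form $U$ has two kinds of null directions. The first are the internal gauge transformations, among them the diffeomorphisms $L_\xi=(\xi\cdot\nabla A,\,2\nabla_{(i}\xi_{j)},\dots)$. The second is the constant shift $\one=(1,0,0)$, which rescales $x$. It multiplies $E$ by a constant, so $U(\one,\cdot)=0$ in a Minkowski vacuum, where $E$ and its first variation vanish. Since this shift is a Weyl rescaling of the four-dimensional metric,
\begin{equation}
K(\one,v)=-3\,\delta_vM_P^2\,,\qquad K(\one,\one)=-6M_P^2\,.
\label{Kone}
\end{equation}
In particular, $\one$ is $K$-orthogonal to the gauge directions.

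We call $v$ {\it admissible} if it is $K$-orthogonal to all gauge directions and to $\one$. The first condition is the momentum constraint together with the Gauss laws, and the second selects the Einstein frame.

The Hamiltonian constraint is then automatic. To see this, take any function $\sigma(y)$ and put $\xi=e^{2A}\nabla\sigma$. The coordinate change $\delta x^\mu=\sigma x^\mu$, $\delta y=-\frac12x^2\xi$ produces the fluctuation $\sigma\one-\frac12x^2L_\xi$. It must solve the equations of (\ref{S2}), whence
\begin{equation}
U(\sigma\one,\cdot)=-4K(L_\xi,\cdot)\,.
\label{ward}
\end{equation}
Thus $U(\sigma\one,v)=0$ for every admissible $v$, which is the linearized Hamiltonian constraint.

Admissible fluctuations, up to gauge, make up the physical scalars. We call the vacuum {\it stable} if these contain neither ghosts nor tachyons. This means that $K\ge0$ on admissible vectors, that its null vectors are gauge, and that the quotient has a $K$-orthonormal basis $v_s$ which diagonalizes $U$ with masses $m_s^2\ge0$.

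When (\ref{K}) holds on all of $Y$, there are no ghosts. Indeed, by (\ref{ward}) the above $L_\xi$ are admissible and orthogonal to every admissible vector. They shift $w$ by $\frac12e^{-2A}\nabla\cdot(e^{4A}\nabla\sigma)$. Since $w$ has zero mean with weight $\sqrt g\,e^{2A}$, it can be set to zero, and (\ref{K}) becomes a sum of squares.

We now add a body at rest on a brane. A fluctuation changes its mass by a fraction $J(v)$, where $J$ is linear and vanishes on gauge directions. If $v=c\one$ around the body, then
\begin{equation}
J(v)=c\,,
\label{ep}
\end{equation}
whatever the body is made of, since only the unit of length has changed. Scalar exchange between two such bodies adds to Newton's potential the fraction
\begin{equation}
\alpha_{\rm eff}(r)=\sum_s\alpha_s\,e^{-m_sr}\,,\qquad\alpha_s=2M_P^2J(v_s)^2\,.
\end{equation}
KK gravitons give a further attraction.

For an admissible $v$ with $K(v,v)>0$, define
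\begin{equation}
\bar m^2=\frac{U(v,v)}{K(v,v)}\,,\qquad\bar\alpha=\frac{2M_P^2J(v)^2}{K(v,v)}\,.
\label{bars}
\end{equation}
Let $z_s=K(v,v_s)^2/K(v,v)$ be the weight of $v_s$ in $v$. Then
\begin{equation}
\sum_sz_s=1\,,\qquad\sum_sz_sm_s^2=\bar m^2\,,\qquad\sum_s\sqrt{z_s\alpha_s}\ge\sqrt{\bar\alpha}\,.
\label{weights}
\end{equation}
The lightest scalar therefore has mass at most $\bar m$. Applying the Cauchy--Schwarz inequality to the last sum gives, for every momentum $p$,
\begin{equation}
\sum_s\frac{\alpha_s}{p^2+m_s^2}\ \ge\ \frac{\bar\alpha}{p^2+\bar m^2}\,.
\label{mom}
\end{equation}
So the full scalar exchange is at least that of one particle of mass $\bar m$ and strength $\bar\alpha$, however the scalars mix.

For a statement in position space, we split the same sum at a mass $\Lambda$ and put $S(\Lambda)=\sum_{m_s>\Lambda}\alpha_s/m_s^2$. The light part is at most $(\sum_{m_s\le\Lambda}\alpha_s)^{1/2}$ and the heavy part is at most $\bar m\sqrt{S(\Lambda)}$. Hence
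\begin{equation}
\alpha_{\rm eff}(r)\ \ge\ e^{-\Lambda r}\Big(\sqrt{\bar\alpha}-\bar m\sqrt{S(\Lambda)}\Big)^2
\label{pos}
\end{equation}
whenever the bracket is positive. Below, ``the radion'' means the state $v$ built in Section 4, and its mass and coupling are $\bar m$ and $\bar\alpha$.

\section{Models with localized sources}

\subsection{The class of vacua and the main result}

Let $(Y_0,g_0)$ be a compact connected Ricci-flat space of volume $R^n$, with finitely many marked points that include all its singularities. Let $d(y)$ be the distance to the nearest marked point, and $\Omega=\{d>b\}$. The space $Y$ is obtained by replacing the balls $d\le b$ with arbitrary {\it cores}, which contain the branes. We assume the following.

\begin{itemize}
\item The vacuum is Minkowski and stable, in the sense of Section 2.
\item The forms $K$ and $U$ are local on $Y$ and come from a generally covariant action. On $\Omega$ they are given by (\ref{E}) and (\ref{K}). The cores may contain any fields and have any geometry, and no energy condition is imposed on them.
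\item The Planck mass comes from the bulk: $|M_P^2/(M^{n+2}R^n)-1|\le\eps$.
\item The fields are weak on $\Omega$. With $\gamma=g-g_0$, their strength is
\begin{equation}
\F=|\nabla\gamma|+|\nabla A|+\frac{|\gamma|+|A|}{d}+\Big(\sum_q|\rho_q|\Big)^{1/2},
\label{F}
\end{equation}
where norms and derivatives refer to $g_0$.
\end{itemize}

We make the last assumption precise in two cases.

\begin{itemize}
\item {\it Flat bulk}, $n\ge2$. The metric $g_0$ is flat, $b/R$ is fixed, and the balls $d<5b$ are disjoint cones (ordinary balls at smooth points). The region $\Omega$ is connected and has no Killing vector. On it, $\F\le\eps/R$.
\item {\it Curved bulk}, $n\ge3$. The space $Y_0$ has at most isolated orbifold points and no Killing vector. We take $b=\eps^{1/n}R$, and $\F\le\eps R^{n-2}/d^{\,n-1}$ on $\Omega$.
\end{itemize}

The orientifolds $T^n/Z_2$ used in ref.~\cite{ablm} are of the first kind. Indeed, a Killing vector of $\Omega$ lifts to a Euclidean motion. Periodicity removes its rotation part, and $y\to-y$ removes the translation. K3 and Calabi--Yau spaces are of the second kind.

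Our main result is the following. {\it There are constants $\eps_0$ and $C$, depending only on the shape of $Y_0$ with its marked points (and on $b/R$ in the flat case), such that for $\eps<\eps_0$ there is an admissible $v$ with}
\begin{align}
\text{flat bulk:}\quad&\bar m\le C\,\frac{\eps}{R}\,,&&\Big|\bar\alpha-\frac n{n+2}\Big|\le C\eps\,,\label{main1}\\
\text{curved bulk:}\quad&\bar m\le C\,\frac{\eps^{\frac12+\frac1n}}{R}\,,&&\Big|\bar\alpha-\frac n{n+2}\Big|\le C\eps^{\frac12+\frac1n}\,.\label{main2}
\end{align}
{\it The value of $J(v)$ is exactly the same for all bodies in the cores. For $Y_0=T^n/Z_2$, at least $n(n+1)/2$ scalars have mass at most $C\eps/R$.}

The constants do not depend on the cores. Note that the tensions enter the energy at first order in $\eps$, so one would expect $m^2\sim\eps/R^2$. The content of (\ref{main1}) is that this term cancels for every choice of cores.

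\subsection{Consequences for type I models}

This subsection inserts physical orders of magnitude into the result. Take a supersymmetric bulk with no flux through its large cycles. Far from the branes, the fields are then the Coulomb fields of their tensions and charges, $\F\sim T/(M^{n+2}d^{\,n-1})$. This gives $\eps\sim TR^2/M_P^2$. As in ref.~\cite{ablm}, we take $T$ to be of string size.

For a flat bulk, eq.~(\ref{main1}) becomes
\begin{equation}
\bar m\lesssim\frac{TR}{M_P^2}=\frac T{M^4}\,M\Big(\frac M{M_P}\Big)^{2-\frac2n}.
\label{mass}
\end{equation}
For $n=2$ one has $T/M^4\sim g_s$, with $g_s$ the string coupling, and (\ref{mass}) agrees with $M_s^2/M_P$. For $n\ge3$ it is smaller by a power of $M/M_P$. The same is true of (\ref{main2}), which reads $\bar m\lesssim\eps^{1/n}\sqrt T/M_P$.

To use (\ref{pos}) we need $S(\Lambda)$. This quantity is the coefficient of the contact interaction $S\,(T^\mu_\mu)^2/4M_P^2$ that the heavy scalars induce on the brane. Light moduli of gravitational strength contribute $O(1/\Lambda^2)$ to it. For $n\ge3$, the KK tower and the string-scale modes contribute $O(M_P^2/T)$.

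Suppose then that $S(\Lambda)\le B\,(\Lambda^{-2}+M_P^2/T)$ for some constant $B$. Taking $\Lambda^2=\bar m/r$ in (\ref{pos}), we find for a flat bulk
\begin{equation}
\alpha_{\rm eff}(r)\ \ge\ \frac n{n+2}-O\big(\sqrt{B\bar mr}\,\big)-O\big(\sqrt{B\eps}\,\big)\,.
\end{equation}
The force is thus present at full strength at all distances well below $1/\bar m$. By (\ref{pos}), the only way to remove it at long distances is to have $S\gtrsim1/\bar m^2$. This would be a contact interaction at least $1/\eps$ times its natural size $1/T$.

Laboratory tests exclude gravitational-strength Yukawa forces with ranges above about $40\,\mu$m \cite{tests}. Since $\bar\alpha$ lies between $3/5$ and $3/4$, we use $50\,\mu$m. Table 1 shows the outcome with $C=1$ and $T=M^4$. Its entries are orders of magnitude, because we have not computed $C$. The limit on $M$ scales only as $(CT/M^4)^{-n/(3n-2)}$.

\begin{table}[ht]
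\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
$n$&3&4&5&6\\ \hline\hline
Minimal range for $M=10$ TeV&0.3 m&80 m&2 km&20 km\\ \hline
Lower limit on $M$ (GeV)&$4\cdot10^5$&$3\cdot10^6$&$9\cdot10^6$&$2\cdot10^7$\\ \hline
\end{tabular}
\caption{Estimates from eq.~(\ref{mass}). For $M=10$ TeV, the range $M_P/M^2$ would be $5\,\mu$m for every $n$.}
\end{table}

Two remarks are in order. First, a Scherk--Schwarz twist produces a bulk Casimir energy, which is non-local and so lies outside our assumptions. By power counting it adds $O(R^{-4}/M_P^2)$ to $m^2$, which does not exceed the square of (\ref{mass}) for $n\le6$.

Second, eq.~(\ref{main1}) shows what is needed to recover $m\sim\sqrt T/M_P$. The bulk fields must be as large as $\eps^2\sim TR^2/M_P^2$, corresponding to an energy of order $T$ spread through the bulk. This is what happens in the flux stabilization of ref.~\cite{admr}.

\section{Construction of the radion state}

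We set $R=1$ and drop the overall factor $M^{n+2}$. For symmetric tensors on $\Omega$ we use the norm $\|h\|^2=\int_\Omega(|\nabla h|^2+|h|^2/d^2)$. The strategy of correcting the constraints only outside a given region comes from the gluing of initial data in general relativity \cite{glue}.

We need one standard fact. {\it On a compact connected domain with smooth or empty boundary, every $L^2$ vector field orthogonal to the Killing vectors is the divergence of a symmetric tensor that vanishes on the boundary. The tensor can be chosen linearly, with $H^1$ norm bounded by a constant times the $L^2$ norm of the field.}

To see this, let $e_{ij}=\nabla_{(i}\xi_{j)}$. Up to curvature terms, $\nabla_i\nabla_j\xi_k=\nabla_ie_{jk}+\nabla_je_{ik}-\nabla_ke_{ij}$. Ne\v cas' inequality \cite{necas} states that $\|f\|_{H^s}\le C(\|\nabla f\|_{H^{s-1}}+\|f\|_{H^{s-1}})$ for integer $s$. Using it for $\xi$ with $s=0$ and for $\nabla\xi$ with $s=-1$ gives
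\begin{equation}
\|\xi\|_{L^2}\le C\big(\|e\|_{H^{-1}}+\|\xi\|_{H^{-1}}\big)\,.
\end{equation}
Since $L^2\subset H^{-1}$ is compact, the map $\xi\mapsto e$ has closed range, and its kernel consists of the Killing vectors. Its adjoint is minus the divergence on $H^1_0$, so the claim follows from the closed range theorem.

\subsection{Flat bulk}

We first expand the reference geometry without moving the cores. Let $f=\frac12\zeta(d)\,d^2$, where the smooth cutoff $\zeta$ is 1 for $d\le2b$ and 0 for $d\ge3b$. Let $\psi_t$ be the flow of $-\nabla f$, and define
\begin{equation}
\hat g_t=e^{2t}\,\psi_t^*g_0\,,\qquad h_0=\partial_t\hat g_t\big|_{t=0}=2g_0-2\nabla\nabla f\,.
\label{h0}
\end{equation}
Each $\hat g_t$ is flat. On a cone, the flow $d\to e^{-t}d$ undoes the factor $e^{2t}$. Therefore $\hat g_t=g_0$ near $\partial\Omega$ for small $t$, and $h_0=0$ for $d\le2b$.

Next we impose the constraint. Consider a fluctuation $(0,h,0)$ with $h\in H_0^1(\Omega)$, extended by zero into the cores; we denote it simply by $h$. By locality, $K(h,\cdot)$ is given by (\ref{K}). It vanishes on the gauge transformations of the matter fields. On diffeomorphisms, an integration by parts gives $K(h,L_\xi)=-\frac12\int\sqrt g\,e^{2A}\,\xi^jP_j(h)$, where
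\begin{equation}
P_j(h)=\nabla^i(h_{ij}-g_{ij}\tr h)+2h_{ij}\nabla^iA+\tr h\,\nabla_jA\,.
\label{P}
\end{equation}
Let $P_0$ be this operator for $g=g_0$ and $A=0$. Derivatives commute in flat space, so $P_0(h_0)=0$. Moreover,
\begin{equation}
|P(h)-P_0(h)|\le C\F\,\big(|h|+d\,|\nabla h|\big)\,.
\label{PP0}
\end{equation}

For $n\ge2$, the map $h\mapsto h-g_0\tr h$ is invertible. Since $\Omega$ has no Killing vector, the fact above gives $P_0$ a bounded right inverse from $L^2(\Omega)$ to $H_0^1(\Omega)$. By (\ref{PP0}), the norm of $P-P_0$ is at most $C\sup(d\,\F)$. For small $\eps$, a Neumann series then gives $P$ a bounded right inverse too. We can therefore choose $h_1\in H_0^1(\Omega)$ with
\begin{equation}
P(h_0+h_1)=0\,,\qquad\|h_1\|^2\le C\int_\Omega\F^2\,.
\label{h1}
\end{equation}
We put $h=h_0+h_1$ and define the radion state by
\begin{equation}
v=h+c\one\,,\qquad c=-\frac{K(h,\one)}{K(\one,\one)}\,.
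\label{v}
\end{equation}
It is exactly admissible, and it equals $c\one$ throughout the cores.

We now bound its energy. Since $U(\one,\cdot)=0$, we have $U(v,v)=U(h,h)$; this is where flat spacetime is essential. The vacuum is a critical point of $E$, so $U(h,h)=E''(0)$ along any path with tangent $h$. We keep $A$ and $\Phi$ fixed and take
\begin{equation}
g_t=\hat g_t+\gamma+t\,h_1\,.
\end{equation}
By density, we may assume in the following estimate that $h_1$ is smooth with compact support in $\Omega$. Then nothing depends on $t$ in the cores or near $\partial\Omega$.

Let $\Theta^k_{ij}$ be the difference between the connections of $g_t$ and $\hat g_t$, and put $W^k=g_t^{ij}\Theta^k_{ij}-g_t^{ki}\Theta^j_{ji}$. The usual first-order form of the Einstein action turns (\ref{E}) into
\begin{align}
E(t)&={\rm const}+\int_\Omega\!\sqrt{g_t}\,e^{4A}\Big[\sum_q\rho_q-\tfrac12g_t^{ij}\,{\rm Ric}_{ij}(\hat g_t)+Q\Big]\,,\label{first}\\
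Q&=2W^k\partial_kA-6g_t^{ij}\partial_iA\,\partial_jA-\tfrac12g_t^{ij}\big(\Theta^k_{il}\Theta^l_{jk}-\Theta^k_{kl}\Theta^l_{ij}\big)\,.\nonumber
\end{align}
The constant contains the whole energy of the cores and the boundary term. In particular, it contains everything that is of first order in the tensions.

The Ricci term vanishes because $\hat g_t$ is flat. The term $Q$ is a quadratic form in $\nabla A$ and $\hat\nabla^{(t)}g_t=\hat\nabla^{(t)}(\gamma+th_1)$, where $\hat\nabla^{(t)}$ is the connection of $\hat g_t$. The $t$-derivatives of this connection are $O(1/d)$. Hence, at $t=0$, the tensor $\hat\nabla^{(t)}g_t$ is $O(\F)$, and its first two $t$-derivatives are $O(\F+|\nabla h_1|+|h_1|/d)$.

The coefficients of $Q$ are smooth functions of $g_t$ and $A$. Their $k$-th derivatives in $t$ are $O(1+|h_1|^k)$, and those of $\rho_q$ are $O(\F^2(1+|h_1|^k))$. Using $d\,\F\le1$ and then (\ref{h1}), we obtain
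\begin{equation}
|U(v,v)|\le C\Big(\int_\Omega\F^2+\|h_1\|^2\Big)\le C'\int_\Omega\F^2=O(\eps^2)\,.
\label{Ubound}
\end{equation}

It remains to compute the norm and the coupling. Up to $O(\eps)$, we may replace $h$, $g$ and $A$ by $h_0$, $g_0$ and $0$. As $h_0$ vanishes inside the balls, the integrals extend over all of $Y_0$. The term $\nabla\nabla f$ then drops out on integrating by parts, because $P_0$ annihilates both $g_0$ and $\nabla\nabla f$. This leaves
\begin{align}
K(h,h)&=\tfrac14\int_{Y_0}\big(|h_0|^2-(\tr h_0)^2\big)+O(\eps)=-n(n-1)+O(\eps)\,,\nonumber\\
K(h,\one)&=-\tfrac32\int_{Y_0}\tr h_0+O(\eps)=-3n+O(\eps)\,.
\end{align}
From (\ref{Kone}), $K(\one,\one)=-6+O(\eps)$. Therefore
\begin{equation}
c=-\frac n2+O(\eps)\,,\qquad K(v,v)=K(h,h)-\frac{K(h,\one)^2}{K(\one,\one)}=\frac{n(n+2)}2+O(\eps)\,.
\label{norm}
\end{equation}
By (\ref{ep}), $J(v)=c$ for every body in a core. Inserting (\ref{Ubound}) and (\ref{norm}) in (\ref{bars}) proves (\ref{main1}).

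On $T^n/Z_2$ the construction also applies to the shape moduli. For a constant symmetric matrix $N$, take $f=\frac12\zeta\,y\cdot Ny$ around each marked point, and $\hat g_t=\psi_t^*(e^{2tN})$. These metrics are again flat and equal to $g_0$ near $\partial\Omega$. The same steps give an admissible $v$, linear in $N$, with
\begin{equation}
U(v,v)=O(\eps^2)|N|^2\,,\qquad K(v,v)=|N|^2+\tfrac12(\tr N)^2+O(\eps)|N|^2\,.
\end{equation}
The min-max principle then yields $n(n+1)/2$ scalars of mass $O(\eps)$.

\subsection{Curved bulk}

A curved $Y_0$ is not a cone near the marked points, so we flatten it there. We have $\eps=b^n$. Let $\tilde g_0$ be the Euclidean metric of normal coordinates for $d\le4b$, equal to $g_0$ for $d\ge5b$, and interpolated by a cutoff in between. The difference $\tilde g_0-g_0$ is $O(b^2)$, with first derivatives $O(b)$ and second derivatives $O(1)$. So ${\rm Ric}(\tilde g_0)$ is $O(1)$ and is supported in the shells $\Sigma=\{4b\le d\le5b\}$.

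We repeat Section 4.1 with $\tilde g_0$ in place of $g_0$. Since $b=\eps b^{1-n}$, the new field strength still obeys $\F\le C\eps d^{\,1-n}$. For $n\ge3$ this gives
\begin{equation}
\sup_\Omega(d\,\F)=O(b^2)\,,\qquad\int_\Omega\F^2=O(\eps^2b^{2-n})=O(b^{n+2})\,.
\end{equation}
The function $f$ is supported in the flat region, so $P_0(h_0)=0$ still holds. Two points require attention.

The first is that the right inverse of the divergence must be bounded uniformly in $b$. We argue as for small holes in Stokes flow \cite{allaire}. Given $X\in L^2(\Omega)$, extend it by zero and solve ${\rm div}\,\sigma=X$ on the closed space $Y_0$. This can be done with a uniform bound, because $Y_0$ has no Killing vector and $\tilde g_0\to g_0$ in $C^1$. For $n\ge3$, Hardy's inequality then gives $\|\sigma\|\le C\|X\|_{L^2}$.

Let $\theta$ be a cutoff equal to 1 for $d\le b$ and to 0 for $d\ge2b$. The field ${\rm div}(\theta\sigma)=\theta X+\sigma\cdot\nabla\theta$ is supported in $b\le d\le2b$, and its $L^2$ norm is at most $C\|X\|_{L^2}$. It is the divergence of a compactly supported symmetric tensor on a flat ball, so it is orthogonal to the Killing vectors of this annulus. It therefore equals ${\rm div}\,\tau$ for some $\tau$ that vanishes on the boundary of the annulus. By scale invariance, $\|\tau\|\le C\|X\|_{L^2}$ with $C$ independent of $b$. The tensor $(1-\theta)\sigma+\tau$ vanishes on $\partial\Omega$ and has divergence $X$, as required. Thus (\ref{h1}) holds uniformly, and $\|h_1\|^2=O(b^{n+2})$.

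The second point is the Ricci term in (\ref{first}). It is supported on $\Sigma$, where $\hat g_t=e^{2t}\tilde g_0$, and its second derivative at $t=0$ is
\begin{equation}
-\frac{(n-2)^2}2\int_{Y_0}\!\sqrt{\tilde g_0}\;{\cal R}(\tilde g_0)+O\Big(\int_\Sigma\big(b^2+|h_1|+|h_1|^2\big)\Big)\,.
\end{equation}
In first-order form, with the Ricci-flat $g_0$ as reference, the first integral is quadratic in $\nabla(\tilde g_0-g_0)$. It is therefore $O(b^{n+2})$. So is the second, because $\int_\Sigma|h_1|\le Cb^{1+n/2}\|h_1\|$.

The other terms are estimated as in (\ref{Ubound}), so $U(v,v)=O(b^{n+2})=O(\eps^{1+2/n})$. The errors in (\ref{norm}) are now $O(\eps+\|h_1\|)=O(\eps^{\frac12+\frac1n})$. This proves (\ref{main2}).

\section{Strong bulk fields}

\subsection{An exact sum rule}

We now drop all smallness assumptions and suppose instead that (\ref{E}) and (\ref{K}) hold on all of a closed $Y$. For $n=2$ we also allow conical branes of constant tension $T_I$. Their energy scales like that of a scalar gradient, so we include $\sum_IT_I\,\delta^2(y-y_I)/M^4$ in $\rho_1$.

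Consider the fluctuation
\begin{equation}
a=-\frac n2\,u\,,\qquad h=2u\,g\,,\qquad\delta\Phi=0\,.
\end{equation}
It has $w=0$ and is therefore orthogonal to $\one$. From (\ref{K}), again omitting $M^{n+2}$,
\begin{equation}
K(v,L_\xi)=\frac{n+2}2\int\!\sqrt g\,e^{2A}u\,\nabla\!\cdot\xi\,,\qquad K(v,v)=\frac{n(n+2)}2\int\!\sqrt g\,e^{2A}u^2\,.
\end{equation}
It is thus admissible for $u=e^{-2A}$. For $n=1$ this is the familiar radion profile \cite{cgr}; a related breathing mode of general warped spaces was studied in ref.~\cite{underwood}.

Along the path $g\to e^{2tu}g$, $A\to A-ntu/2$, one integration by parts in (\ref{E}) gives, for any $u$,
\begin{align}
E(t)=\int\!\sqrt g\,e^{4A-(n+2)tu}\Big[&\sum_q\rho_q\,e^{2(1-q)tu}-\tfrac12{\cal R}-6|\nabla A|^2\nonumber\\
&+2(n+2)\,t\,\nabla A\cdot\nabla u-\tfrac12(n+2)\,t^2|\nabla u|^2\Big]\,.
\end{align}
Let $Z=\nabla^2A+4|\nabla A|^2$. The field equation of $A$, and the condition $E'(0)=0$ for all $u$, read
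\begin{equation}
\sum_q\rho_q-\tfrac12{\cal R}-6|\nabla A|^2=-3Z\,,\qquad2\sum_q(q-1)\rho_q=(n+2)Z\,.
\label{eom}
\end{equation}
Using them together with $(1-q)^2=q(q-1)+(1-q)$, we find
\begin{align}
E''(0)=\int\!\sqrt g\,e^{4A}\Big[&4u^2\sum_qq(q-1)\rho_q-(n+2)(n+4)\,u^2Z\nonumber\\
&-4(n+2)^2\,u\,\nabla A\cdot\nabla u-(n+2)|\nabla u|^2\Big]\,.
\end{align}
For $u=e^{-2A}$ we have $e^{4A}u^2=1$ and $\int\sqrt g\,Z=4\int\sqrt g\,|\nabla A|^2$. The total coefficient of $|\nabla A|^2$ is then $4(n+2)[-(n+4)+2(n+2)-1]=4(n+2)(n-1)$. With (\ref{weights}), this gives the sum rule
\begin{equation}
\sum_sz_sm_s^2=\frac8{n(n+2)}\;\frac{\int\sqrt g\,\big[\sum_qq(q-1)\rho_q+(n-1)(n+2)|\nabla A|^2\big]}{\int\sqrt g\,e^{-2A}}\,.
\label{sumrule}
\end{equation}
The terms $q=0$ and $q=1$ are absent. Hence the right-hand side, which bounds the lightest squared mass, involves only the fluxes and the warping. No choice of scalar potential can raise the mass above it.

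As a check, take a unit $n$-sphere supported by $n$-form flux. Eq.~(\ref{eom}) gives $\rho_n=(n-1)/2$, so (\ref{sumrule}) equals $4(n-1)^2/(n+2)$. Dividing by $m_1^2=n$ gives $1/2$ for $n=2$ and $16/15$ for $n=3$. These are the values quoted for the volume modulus in ref.~\cite{bbh}.

\subsection{Two large dimensions}

For $n=2$, eliminating $\rho_0$ from (\ref{eom}) gives $\rho_1+2\rho_2=\frac12{\cal R}+6|\nabla A|^2-Z$. We integrate this with the Gauss--Bonnet theorem, as in the brane-world consistency conditions of ref.~\cite{gkl}, and substitute in (\ref{sumrule}). The result is
\begin{equation}
\bar m^2\int\!\sqrt g\,e^{-2A}=2\pi\chi(Y)-\int\!\sqrt g\,\rho_1+6\int\!\sqrt g\,|\nabla A|^2\,,
\label{gb}
\end{equation}
with $\chi(Y)$ the Euler characteristic. In an unwarped vacuum of spherical topology, the lightest scalar therefore satisfies
\begin{equation}
m^2\ \le\ \frac{4\pi-\sum_IT_I/M^4}{\rm Area}=\frac{4\pi M^4-\sum_IT_I}{M_P^2}\,.
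\label{sharp}
\end{equation}
This turns the estimate of ref.~\cite{ablm} for $n=2$ into an inequality with an explicit constant, for any scalars and gauge fields.

Without branes, combining ref.~\cite{bbh} with Hersch's inequality $m_1^2\,{\rm Area}\le8\pi$ \cite{hersch} would give $32\pi/3$ in place of $4\pi$. The constant $4\pi$ is optimal. It is attained by the round flux sphere \cite{rss}, whose lightest scalar has a mass equal to the inverse radius \cite{bbh}.

The same theory shows that the power of $\eps$ in (\ref{main1}) cannot be raised. Take a surface of constant Gauss curvature $\kappa$ and area $R^2$, with three equal conical branes \cite{redi} of deficit angle $(4\pi-\kappa R^2)/3$, and $\rho_0=\rho_2=\kappa/2$. Uniform rescaling of this surface is a consistent truncation. So $v$ is a mass eigenstate, and (\ref{gb}) gives $m^2=\kappa$.

As $\kappa R^2\to0$, the surface tends to the flat double of an equilateral triangle, which has no shape modulus. The field strength (\ref{F}) is dominated by the $\rho_q$, so that $\eps\simeq\sqrt\kappa\,R$. The radion mass is then $\eps/R$ to leading order.

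\section{Summary}

We have shown that, in a stable Minkowski vacuum with a weakly perturbed flat bulk, the radion mass is at most of first order in the bulk fields, and that its coupling is $n/(n+2)$ up to small corrections. Neither statement depends on the dynamics at the branes or on mixing with other moduli. For $n\ge3$ and string-scale sources, the mass is parametrically below $M_s^2/M_P$, for both flat and curved Ricci-flat bulks. In the toroidal case, with contact interactions of natural size, existing tests of gravity then exclude a TeV string scale unless energy is also stored in the bulk.

For strong fields we obtained an exact sum rule, and from it a sharp bound for two unwarped dimensions. We have not computed the constants $C$, and the non-local Casimir energy was treated only by power counting. Nor have we shown that type I Minkowski vacua of this kind exist; the bounds are conditions that any such vacuum must meet. It would be useful to know whether the exponent in (\ref{main2}) is optimal, and whether (\ref{sharp}) has an equally simple form in the presence of warping.

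\end{document}
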